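\documentclass[reqno,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Piep}{\Pi_\ep}
\newcommand{\Aep}{\mathbb{A}_\ep}
\newcommand{\Tep}{\mathbf{T}_\ep}
\newcommand{\Tz}{\mathbf{T}_0}
\newcommand{\Kep}{\mathbf{K}_\ep}
\newcommand{\Rep}{\mathbf{R}_\ep}
\newcommand{\Gal}{\mathcal{G}_\al}
\newcommand{\Hm}{\dot H^{-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Arg}{Arg}

\title[The vanishing disk limit for $\al$--Euler]{A short proof of the vanishing disk limit for the incompressible $\al$--Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

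\begin{document}

\begin{abstract}
We give a short proof of the theorem of Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes on the $\al$--Euler equations outside a disk of radius $\ep\to0$. The exterior velocity is the best approximation, in the energy norm, of the full-plane velocity by divergence-free fields vanishing on the disk. A cut-off then shows that the two velocities are $O(|\log\ep|^{-1/2})$ apart, and a single stability inequality yields existence, uniqueness and convergence. The argument also provides a rate and does not require compactly supported data.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the two-dimensional $\al$--Euler equations, for a fixed $\al>0$, around a disk which shrinks to a point. Write $D_\ep=\{|x|<\ep\}$ and $\Piep=\{|x|>\ep\}$. In terms of the potential vorticity $q_\ep$ and the filtered velocity $u_\ep$, the problem reads
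\begin{equation}\label{exterior}
\left\{
\begin{array}{ll}
\partial_t q_\ep+u_\ep\cdot\nabla q_\ep=0 & \text{ in }(0,\infty)\times\Piep,\\
\dv u_\ep=0,\quad \curl(1-\al\Delta)u_\ep=q_\ep & \text{ in }[0,\infty)\times\Piep,\\
u_\ep=0 & \text{ for }|x|=\ep\text{ and at infinity},\\
q_\ep(0,\cdot)=q_0 & \text{ in }\Piep.
\end{array}
\right.
\end{equation}
One also prescribes the circulation $\ga$ of the unfiltered velocity $(1-\al\Delta)u_\ep$ around the disk. As in \cite{BILN}, this is done by coupling \eqref{exterior} with the modified Biot-Savart law
\begin{equation}\label{BS}
u_\ep=\Tep(q_\ep),\qquad \Tep(q)\equiv(1+\al\Aep)^{-1}\bigl[\Kep(q)+(\ga+m)H\bigr].
\end{equation}
Here $\Aep$ is the Stokes operator of $\Piep$ and
\[
H(x)=\frac{x^\perp}{2\pi|x|^2},\qquad m=\int_{\Piep}q,\qquad \Kep(q)(x)=\int_{\Piep}\nabla_x^\perp G_\ep(x,y)q(y)\,dy,
\]
with $G_\ep$ the Dirichlet Green's function of $\Delta$ in $\Piep$.

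Small obstacle limits were determined by Iftimie, Lopes Filho and Nussenzveig Lopes for the Euler equations in \cite{ILN03} and for the Navier-Stokes equations in \cite{ILN06}. For the well-posedness of the $\al$--Euler equations, see \cite{OS} in the full plane and \cite{YZ} in exterior domains. Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN} showed that the disk in \eqref{exterior} leaves behind a fixed Dirac mass, the limit system being
\begin{equation}\label{limit}
\left\{
\begin{array}{ll}
\partial_t q+u\cdot\nabla q=0 & \text{ in }(0,\infty)\times\R^2,\\
\dv u=0,\quad \curl(1-\al\Delta)u=q+\ga\delta & \text{ in }[0,\infty)\times\R^2,\\
q(0,\cdot)=q_0 & \text{ in }\R^2.
\end{array}
\right.
\end{equation}
Solutions are meant in the sense of distributions. In \eqref{limit} it is understood that $u(t)$ vanishes at infinity, either pointwise or by belonging to some $L^p$ with $p<\infty$.

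Our aim is to give a simpler proof of their result, \cite[Theorem 1]{BILN}. We obtain it in the following slightly stronger form, in which $q_\ep$ and $u_\ep$ are extended by zero to the disk.

\begin{theorem}\label{main}
Let $\ga\in\R$, and let $q_0\in L^1(\R^2)\cap L^\infty(\R^2)$ vanish in $D_{\ep_0}$ for some $0<\ep_0\leq1/2$. Then
\begin{enumerate}
\item For each $\ep>0$, problem \eqref{exterior}--\eqref{BS} has exactly one global solution $q_\ep$ in $L^\infty(\R_+;L^1(\Piep)\cap L^\infty(\Piep))$.
\item As $\ep\to0$, $q_\ep$ converges weak-$\ast$ in $L^\infty(\R_+;L^1(\R^2)\cap L^\infty(\R^2))$ to a global solution $q$ of \eqref{limit}, whose velocity $u$ lies in $L^\infty(\R_+;L^p(\R^2))$ for all $p>2$. Moreover, for every $t\geq0$ we have $q_\ep(t)\to q(t)$ strongly in $L^1(\R^2)$ and
\begin{equation}\label{rate}
\|q_\ep(t)-q(t)\|_{\Hm(\R^2)}+\|u_\ep(t)-u(t)\|_{H^1(\R^2)}\leq \frac{Ce^{Ct}}{|\log\ep|^{1/2}}
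\end{equation}
for $\ep\leq\ep_0$, where $C$ depends only on $\al$, $\ga$ and $\|q_0\|_{L^1\cap L^\infty}$.
\item System \eqref{limit} has no other solution in $L^\infty(\R_+;L^1(\R^2)\cap L^\infty(\R^2))$.
\end{enumerate}
\end{theorem}

The proof in \cite{BILN} is by compactness. To bound $u_\ep$ it uses $L^\infty$ estimates, uniform in $\ep$, for the exterior Biot-Savart law and for the Stokes resolvent, a bound on the support of $q_\ep$, and a splitting of $u_\ep$ into three parts, one of which leads to a Neumann problem solved with Bessel potentials. The weak limit must then be identified, and parts a) and c) are proved separately.

We avoid these steps by comparing $\Tep$ directly with the Biot-Savart law $\Tz$ of the limit system. The image vortices in \eqref{BS}, together with the term $mH$, add up to a gradient, which is absorbed by the pressure. As a result, $\Tep(q)$ is the divergence-free field vanishing on $D_\ep$ which is closest to $\Tz(q)$ in the energy norm. To bound their distance it is enough to exhibit one competitor. One stability inequality for the linear transport equation then gives all three parts of the theorem. Apart from textbook facts, we quote only the solvability in $L^4$ of the Stokes resolvent problem for fixed $\ep$, which is what gives a meaning to \eqref{BS}.

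Several ingredients come from earlier work. The stability inequality is a form of Yudovich's energy estimate \cite{Y}. That it involves only the symmetric part of $\nabla u$, and that this part is bounded for \eqref{limit}, was observed in \cite[Lemma 3 and Section 6]{BILN}; we reprove both facts. The iteration scheme is the standard one, also used in \cite{BILN}. For the Euler equations in perforated domains, comparison with the full-plane velocity by means of a corrector and an orthogonal projection (in $L^2$) appears in \cite{BLM}, and an elliptic comparison is combined with a stability estimate in \cite{HLW}. Our competitor is a logarithmic cut-off of the stream function, a device used for test functions in \cite{HI}.

The article is organized as follows. In Section \ref{sect2} we rewrite the two Biot-Savart laws and estimate them for fixed $\ep$. Parts a) and c) are proved together in Section \ref{sect3}. We compare $\Tep$ with $\Tz$ in Section \ref{sect4} and deduce part b) in Section \ref{sect5}.

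\section{Notation and the two Biot-Savart laws}\label{sect2}

For $\ep\geq0$, with $D_0=\emptyset$, we set
\begin{align*}
X_\ep&=\{q\in L^1(\R^2)\cap L^\infty(\R^2)\;|\;q=0\text{ in }D_\ep\},\\
V_\ep&=\{v\in H^1(\R^2;\R^2)\;|\;\dv v=0,\ v=0\text{ in }D_\ep\}.
\end{align*}
Norms and integrals are over $\R^2$ unless indicated otherwise. The energy norm $\|\cdot\|_\al$ is that of the scalar product $(v,w)_\al=\int (v\cdot w+\al\nabla v:\nabla w)$. We write $\nabla^sv$ for the symmetric part of $\nabla v$, and $\mathbb{P}$ for the Leray projector of the full plane.

Let $\Hm$ be the Hilbert space of distributions $f=\dv h$ with $h\in L^2$ and $\curl h=0$, normed by $\|f\|_{\Hm}=\|h\|_{L^2}$. For $f\in X_0$ we have
\begin{equation}\label{Hconv}
\|H\ast f\|_{L^4}\leq C\|f\|_{L^1\cap L^\infty},\qquad\text{and}\qquad \|H\ast f\|_{L^2}=\|f\|_{\Hm}\ \text{ if }f\in\Hm.
\end{equation}
The first relation is Young's inequality, since $H\in L^1+L^4$. The second holds because $H\ast f-h^\perp\in L^4+L^2$ has zero divergence and curl, and therefore vanishes.

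We start with the full plane. The kernel $\Gal(x)=g(|x|)$ of $(1-\al\Delta)^{-1}$ is positive, smooth away from the origin and of integral one, see \cite[Chapter V.3]{Stein}. Define
\[
K^\al=\Gal\ast H,\qquad \Tz(q)=K^\al\ast q+\ga K^\al,
\]
so that
\begin{equation}\label{Tzero}
(1-\al\Delta)\Tz(q)=H\ast q+\ga H.
\end{equation}

\begin{lemma}\label{plane}
For $q\in X_0$ and $2<p\leq\infty$ we have
\[
\|\Tz(q)\|_{L^p}+\|\nabla\Tz(q)\|_{L^4}+\|\nabla^s\Tz(q)\|_{L^\infty}\leq C(\al,p)(\|q\|_{L^1}+|\ga|).
\]
\end{lemma}

\begin{proof}
It suffices to show that $K^\al\in L^p$, $\nabla K^\al\in L^4$ and $\nabla^sK^\al\in L^\infty$. The Fourier transform of $\nabla K^\al$ is bounded by $(1+\al|\xi|^2)^{-1}\in L^{4/3}$. By the Hausdorff-Young inequality $\nabla K^\al\in L^4$, and in particular $K^\al$ is continuous. Being the velocity induced by a radial vorticity, $K^\al$ equals $\Gamma(|x|)H$, where $\Gamma(r)=\int_{D_r}\Gal\in[0,1]$. Hence $K^\al\in L^p$, and
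\[
K^\al(x)=\omega(|x|)x^\perp,\qquad \omega(r)=\frac{\Gamma(r)}{2\pi r^2}=\int_0^1sg(rs)\,ds.
\]
Integrating $(1-\al\Delta)\Gal=\delta$ over $D_r$ gives $\Gamma(r)-2\pi\al rg'(r)=1$, so $|rg'(r)|\leq1/(2\pi\al)$. Since $\nabla^sx^\perp=0$, for $r=|x|>0$ we obtain
\[
|\nabla^sK^\al(x)|\leq r|\omega'(r)|\leq\int_0^1s\,|rs\,g'(rs)|\,ds\leq\frac1{4\pi\al}.\qedhere
\]
\end{proof}

The second line of \eqref{limit} is equivalent to $u=\Tz(q)$. Indeed, $\Tz(q)\in W^{1,4}$ is a solution by \eqref{Tzero}. The difference $w$ of two solutions is a tempered distribution with $(1-\al\Delta)\Delta w=0$, so it is harmonic, and the condition at infinity forces $w=0$.

We turn to the exterior domain, where we use the classical theorem on the Stokes resolvent, see \cite{FS} and also \cite{BV}. It holds for all exponents in $(1,\infty)$, and we need just one.

\begin{proposition}\label{stokes}
Let $\ep>0$. For each vector field $f\in L^4(\Piep)$ there is a unique divergence-free $z\in W^{2,4}(\Piep)$, vanishing on $\partial\Piep$, such that $z-\al\Delta z-f$ is a gradient in $\Piep$. It satisfies $\|z\|_{W^{2,4}(\Piep)}\leq C(\al,\ep)\|f\|_{L^4(\Piep)}$.
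\end{proposition}

We denote by $\Rep f$ the field $z$, extended by zero to the disk. Thus $\Rep$ annihilates gradients, and it is the operator $(1+\al\Aep)^{-1}$ on divergence-free fields tangent to the boundary. We check next that it has the usual variational characterization when $f$ is square integrable.

\begin{lemma}\label{variational}
If $f\in L^2(\Piep)\cap L^4(\Piep)$, then $\Rep f\in V_\ep$ and
\[
(\Rep f,\varphi)_\al=\int_{\Piep}f\cdot\varphi\qquad\text{for all }\varphi\in V_\ep.
\]
\end{lemma}

\begin{proof}
Write $z=\Rep f=\nabla^\perp\phi$ in $\R^2$ and $z-\al\Delta z+\nabla P=f$ in $\Piep$. Take a smooth $\eta$ equal to $0$ in $D_{2\ep}$ and to $1$ outside $D_{3\ep}$, and let $w=\nabla^\perp(\eta\phi)\in W^{2,4}(\R^2)$. The field $F=(1-\al\Delta)w+\nabla(\eta P)$ is in $L^4$ and equals $f$ outside $D_{3\ep}$, so it is also in $L^2$. As $\mathbb{P}$ is given by the same Riesz transforms in both spaces, $(1-\al\Delta)w=\mathbb{P}F\in L^2$, that is, $w\in H^2$. Hence $z\in H^2(\Piep)$ and $\nabla P\in L^2(\Piep)$. We may now multiply the equation by $\varphi$ and integrate by parts, gradients in $L^2(\Piep)$ being orthogonal to $V_\ep$.
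\end{proof}

The following lemma removes the Green's function from \eqref{BS}. It shows that $\Tep(q)$ and $\Tz(q)$ are obtained by filtering the same field.

\begin{lemma}\label{images}
For $\ep>0$ and $q\in X_\ep$ we have $\Tep(q)=\Rep(H\ast q+\ga H)$.
\end{lemma}

\begin{proof}
Let $y^*=\ep^2y/|y|^2$. By the method of images, $\nabla_x^\perp G_\ep(x,y)=H(x-y)-H(x-y^*)$. Identify $\R^2$ with $\mathbb{C}$, so that locally $2\pi H=\nabla\arg x$. For $x\in\Piep$,
\begin{align*}
\bigl[\Kep(q)+mH-H\ast q\bigr](x)&=\int_{\Piep}\bigl[H(x)-H(x-y^*)\bigr]q(y)\,dy\\
&=-\frac1{2\pi}\nabla\int_{\Piep}\Arg\Bigl(1-\frac{y^*}{x}\Bigr)q(y)\,dy.
\end{align*}
The principal argument is smooth here because $|y^*|<\ep<|x|$, so this field is a gradient. It equals $mH-H\ast q^*$, where $q^*(y)=\ep^4|y|^{-4}q(y^*)$ is integrable, vanishes in $\Piep$ and is bounded for $|y|>\ep/2$. It is therefore bounded in $\Piep$ and $O(1/|x|)$ at infinity. Thus it belongs to $L^4(\Piep)$ and is annihilated by $\Rep$.
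\end{proof}

In particular, \eqref{BS} implies the second and third lines of \eqref{exterior}. From now on the cases $\ep>0$ and $\ep=0$ can be treated together.

\begin{proposition}\label{fixed}
Let $\ep\geq0$ and $q,q'\in X_\ep$. Then $\Tep(q)$ is divergence free in $\R^2$ and
\begin{equation}\label{bound}
\|\Tep(q)\|_{L^\infty}+\|\nabla^s\Tep(q)\|_{L^\infty}\leq C(\al,\ep)(\|q\|_{L^1\cap L^\infty}+|\ga|).
\end{equation}
If $q-q'\in\Hm$, then
\begin{equation}\label{lip}
\|\Tep(q)-\Tep(q')\|_\al\leq\|q-q'\|_{\Hm}.
\end{equation}
\end{proposition}

\begin{proof}
For $\ep=0$, \eqref{bound} is contained in Lemma \ref{plane}. For $\ep>0$, Lemma \ref{images}, Proposition \ref{stokes} and \eqref{Hconv} bound $\Tep(q)$ in $W^{2,4}(\Piep)\subset W^{1,\infty}(\Piep)$. It vanishes on the boundary, so its extension is Lipschitz and divergence free.

Let $z=\Tep(q)-\Tep(q')$ and $f=H\ast(q-q')\in L^2\cap L^4$. Then $z=\Rep f$ if $\ep>0$, and $z=(1-\al\Delta)^{-1}f$ if $\ep=0$. By Lemma \ref{variational} or by Plancherel's theorem, respectively, $\|z\|_\al^2=\int f\cdot z\leq\|f\|_{L^2}\|z\|_\al$. In view of \eqref{Hconv}, this is \eqref{lip}.
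\end{proof}

\section{Existence and uniqueness for fixed $\ep\geq0$}\label{sect3}

In this section we establish parts a) and c) of Theorem \ref{main}. Call a divergence-free field $u$ \emph{admissible} if $u$ and $\nabla^su$ belong to $L^\infty(\R_+\times\R^2)$. We consider weak solutions $q\in L^\infty(\R_+;X_0)$ of the transport equation with velocity $u$ and initial data $q_0$. After modification on a null set of times, these are the functions satisfying
\begin{equation}\label{transport}
q(t)=q_0-\dv\int_0^t(uq)(s)\,ds\qquad\text{for all }t\geq0.
\end{equation}
They are weakly continuous in time with values in $L^2$, and $\int q(t)$ is constant since $uq\in L^\infty(\R_+;L^1)$.

\begin{lemma}\label{linear}
Let $q_0\in X_0$ and let $u$ be admissible. Then \eqref{transport} has a unique solution $q$, and $\|q(t)\|_{L^p}=\|q_0\|_{L^p}$ for all $t\geq0$ and $1\leq p\leq\infty$. If $q'$ is the solution with the same data and another admissible velocity $u'$, and if $L\geq\|\nabla^su\|_{L^\infty(\R_+\times\R^2)}$, then
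\begin{equation}\label{stability}
\|q(t)-q'(t)\|_{\Hm}\leq\int_0^te^{L(t-s)}\|(u-u')(s)\,q'(s)\|_{L^2}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{stability} for any two solutions. The curl-free field
\[
h(t)=-\int_0^t(I-\mathbb{P})(uq-u'q')\,ds
\]
is Lipschitz in time with values in $L^2$, and $\dv h=q-q'\in L^2$. Hence $h(t)\in H^1$, the left-hand side of \eqref{stability} is $\|h(t)\|_{L^2}$, and for almost every $t$
\[
\frac12\frac{d}{dt}\|h\|_{L^2}^2=-\int(u\cdot h)\dv h-\int q'(u-u')\cdot h.
\]
Since $\curl h=0$, we have $h\dv h=\dv\sigma$ with $\sigma=h\otimes h-\frac12|h|^2I$. This matrix is symmetric and belongs to $W^{1,1}$. Approximating it in $W^{1,1}$ by symmetric test matrices, and using $\dv u=0$, we find
\[
-\int(u\cdot h)\dv h=\int\nabla^su:\sigma=\int\nabla^su:(h\otimes h)\leq L\|h\|_{L^2}^2.
\]
Gronwall's lemma gives \eqref{stability}. The case $u'=u$ gives uniqueness.

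For existence, mollify $u$ and solve by characteristics. The approximate flows preserve area, so the approximate solutions have the same $L^p$ norms as $q_0$. The mollified fields converge in $L^2_{loc}$, so a weak limit solves \eqref{transport}, and it satisfies $\|q(t)\|_{L^p}\leq\|q_0\|_{L^p}$. By uniqueness this inequality holds for every solution with an admissible velocity. Applying it on $[0,t]$ to $s\mapsto q(t-s)$, which is transported by $-u(t-s)$, gives the reverse inequality.
\end{proof}

\begin{proposition}\label{wellposed}
Let $\ep\geq0$ and $q_0\in X_\ep$. There is a unique $q\in L^\infty(\R_+;X_\ep)$ satisfying \eqref{transport} with $u=\Tep(q)$. All its $L^p$ norms are conserved.
\end{proposition}

\begin{proof}
Let $M=\|q_0\|_{L^\infty}$. By \eqref{bound} the velocity of any solution is admissible, so the norms are conserved. By \eqref{stability} and \eqref{lip}, the $\Hm$ distance $d(t)$ between two solutions is locally bounded and satisfies $d(t)\leq M\int_0^te^{L(t-s)}d(s)\,ds$ for some $L$. Hence $d=0$.

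To construct a solution, set $q^0(t)=q_0$ and let $q^{n+1}$ solve \eqref{transport} with velocity $\Tep(q^n)$. This velocity vanishes in $D_\ep$, so $q^{n+1}(t)\in X_\ep$. All the $q^n(t)$ have the same $L^p$ norms as $q_0$, so by \eqref{bound} the velocities are uniformly bounded and one constant $L$ serves for all $n$. The quantities $d_n(t)=\|q^{n+1}(t)-q^n(t)\|_{\Hm}$ satisfy $d_0(t)\leq Ct$ by \eqref{transport}, and as above
\[
d_n(t)\leq M\int_0^te^{L(t-s)}d_{n-1}(s)\,ds,\qquad\text{whence}\qquad d_n(t)\leq Ce^{Lt}\frac{M^nt^{n+1}}{(n+1)!}.
\]
Thus $q^n(t)-q_0$ converges in $\Hm$, locally uniformly in $t\geq0$, to a limit which we write as $q(t)-q_0$. The bounds on $q^n$ imply that $q\in L^\infty(\R_+;X_\ep)$ and that $q^n(t)\rightharpoonup q(t)$ in $L^2$. By \eqref{lip}, $\Tep(q^n(t))-\Tep(q(t))\to0$ in $L^2$. So $\Tep(q^n)q^{n+1}\rightharpoonup\Tep(q)q$ in $L^2$ at each time, with a uniform bound, and we can pass to the limit in \eqref{transport}.
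\end{proof}

The case $\ep=0$ shows that \eqref{limit} has exactly one solution, which includes part c).

For $\ep>0$, it remains to note that a solution of \eqref{exterior}--\eqref{BS}, extended by zero, solves the transport equation in the whole plane. To see this, multiply a test function by a cut-off which vanishes for $|x|\leq\ep+\mu$, equals $1$ for $|x|\geq\ep+2\mu$ and has gradient $O(1/\mu)$. Between these circles $u_\ep=O(\mu)$, because $u_\ep$ is Lipschitz and vanishes on the disk. The extra term in the weak formulation therefore tends to $0$ with $\mu$. Part a) is now Proposition \ref{wellposed} for the data $q_0\mathbf{1}_{\Piep}$.

\section{An $H^1$ estimate for the effect of the disk}\label{sect4}

The next result is the only place where we keep track of the size of the disk.

\begin{proposition}\label{compare}
For $0<\ep\leq1/2$ and $q\in X_\ep$ we have
\[
\|\Tep(q)-\Tz(q)\|_\al\leq C(\al)\,\frac{\|q\|_{L^1}+|\ga|}{|\log\ep|^{1/2}}.
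\]
\end{proposition}

\begin{proof}
Write $U=\Tz(q)=\nabla^\perp\psi$ with $\psi(0)=0$, so that $|\psi(x)|\leq\|U\|_{L^\infty}|x|$. Fix $\theta\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and set
\[
\chi(x)=\theta\Bigl(\frac{\log|x|}{\log\ep}\Bigr),\qquad \zeta=\nabla^\perp(\chi\psi).
\]
The field $\zeta$ is divergence free, equals $U$ for $|x|\leq\ep$ and vanishes for $|x|\geq\sqrt\ep$. We claim that
\begin{equation}\label{best}
\|\Tep(q)-U\|_\al\leq\|\zeta\|_\al.
\end{equation}

By Lemma \ref{plane} and \eqref{Tzero}, $U\in W^{1,4}(\R^2)$ and $\Delta U\in L^4(\Pi_{\ep/2})$. Interior regularity for the Laplacian shows that $U$, and hence $\zeta$, belongs to $W^{2,4}(\Piep)$. Since $U-\zeta$ is divergence free and vanishes for $|x|\leq\ep$, the uniqueness in Proposition \ref{stokes}, followed by \eqref{Tzero} and Lemma \ref{images}, gives
\[
U-\zeta=\Rep(1-\al\Delta)(U-\zeta)=\Tep(q)-z,\qquad\text{where } z=\Rep(\zeta-\al\Delta\zeta).
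\]
By Lemma \ref{variational}, $z\in V_\ep$ and
\[
(z,\varphi)_\al=\int_{\Piep}(\zeta-\al\Delta\zeta)\cdot\varphi=(\zeta,\varphi)_\al\qquad\text{for all }\varphi\in V_\ep.
\]
So $z$ is the orthogonal projection of $\zeta$ onto $V_\ep$. As $\Tep(q)-U=z-\zeta$, this proves \eqref{best}.

We now estimate $\zeta$. The derivatives of $\chi$ vanish outside $A=\{\ep<|x|<\sqrt\ep\}$, and $|\nabla^k\chi|\leq C|x|^{-k}|\log\ep|^{-1}$ for $k=1,2$. Therefore
\[
|\zeta|+|\nabla\zeta|\leq C\bigl(\|U\|_{L^\infty}+|\nabla U|\bigr)\mathbf{1}_{D_{\sqrt\ep}}+\frac{C\|U\|_{L^\infty}}{|x|\,|\log\ep|}\mathbf{1}_A.
\]
Using H\"older's inequality and $\int_A|x|^{-2}dx=\pi|\log\ep|$, we get
\[
\|\zeta\|_\al\leq C(\al)\bigl(\ep^{1/4}+|\log\ep|^{-1/2}\bigr)\bigl(\|U\|_{L^\infty}+\|\nabla U\|_{L^4}\bigr).
\]
Since $\ep^{1/4}\leq C|\log\ep|^{-1/2}$, Lemma \ref{plane} finishes the proof.
\end{proof}

\section{Passing to the limit}\label{sect5}

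We finally prove part b) of Theorem \ref{main}. Let $q$ be the solution of \eqref{limit} found in Section \ref{sect3}, and $u=\Tz(q)$. By Lemma \ref{plane}, $u\in L^\infty(\R_+;L^p)$ for all $p>2$, and
\[
L\equiv\|\nabla^su\|_{L^\infty(\R_+\times\R^2)}\leq C(\al)(\|q_0\|_{L^1}+|\ga|).
\]
For $\ep\leq\ep_0$, both $q$ and $q_\ep$ solve \eqref{transport} with data $q_0$. By Lemma \ref{linear}, $d(t)=\|q(t)-q_\ep(t)\|_{\Hm}$ is locally bounded. At each time, \eqref{lip} and Proposition \ref{compare} give
\begin{equation}\label{triangle}
\|u-u_\ep\|_\al\leq\|\Tz(q)-\Tz(q_\ep)\|_\al+\|\Tz(q_\ep)-\Tep(q_\ep)\|_\al\leq d+\rho_\ep,
\end{equation}
where $\rho_\ep=C(\al)(\|q_0\|_{L^1}+|\ga|)|\log\ep|^{-1/2}$. We apply \eqref{stability} with $u'=u_\ep$; note that no derivative of $u_\ep$ enters that estimate. With $M=\|q_0\|_{L^\infty}$, we obtain
\[
d(t)\leq M\int_0^te^{L(t-s)}\bigl(d(s)+\rho_\ep\bigr)\,ds,\qquad\text{hence}\qquad d(t)+\rho_\ep\leq\rho_\ep\,e^{(L+M)t}
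\]
by Gronwall's lemma. Together with \eqref{triangle}, this proves \eqref{rate}.

Fix $t\geq0$. We have shown that $q_\ep(t)\to q(t)$ in the sense of distributions, and all these functions have the same $L^p$ norms as $q_0$. Equality of the $L^2$ norms makes the convergence strong in $L^2$. Equality of the $L^1$ norms then makes it strong in $L^1$, by the Riesz-Scheff\'e lemma. Because of the uniform bound in $L^\infty$, it follows that $\int(q_\ep(t)-q(t))\varphi\to0$ for every $\varphi\in L^1+L^\infty$. Dominated convergence in time now gives
\[
\int_0^\infty\!\!\int(q_\ep-q)\varphi\,dx\,dt\to0\qquad\text{for all }\varphi\in L^1(\R_+;L^1+L^\infty).
\]
This is the asserted weak-$\ast$ convergence, and Theorem \ref{main} is proved.

\end{document}
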